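\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\repo}{\mathcal{H}^+_0(\R)}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Komuro expansivity implies rescaled expansivity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a Komuro expansive flow with $C^1$ velocity field is rescaling expansive. This was shown by Artigue for efficient flows, and by Rojas, Wen and Yang in general. Our proof consists of one elementary inequality and the intermediate value theorem, and it applies to Lipschitz velocity fields.
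\end{abstract}
\maketitle

\section{Introduction}

Bowen and Walters \cite{BW} defined expansivity for flows in 1972. Their definition does not allow regular orbits to accumulate on a fixed point, as happens in the Lorenz attractor, and two variants were later proposed for such flows. In \cite{K} Komuro introduced $k^*$-\emph{expansivity}: two orbits that remain close after a reparameterization must differ by a small time shift at \emph{some} instant. In \cite{WW} Wen and Wen introduced \emph{rescaled expansivity}: closeness is measured relative to the speed of the flow, and the shift must be small at \emph{every} instant. They left open whether either property implies the other.

The main result of Artigue's paper \cite[Theorem 3.23]{Ar} says that a $k^*$-expansive flow is rescaling expansive provided that it is \emph{efficient}, a geometric condition on its small orbit arcs. The proof goes through a characterization of each of the two properties by diameters of orbit arcs. In \cite[Theorem 1]{RWY} Rojas, Wen and Yang removed the hypothesis of efficiency. Theirs is the closest earlier work and the simplest earlier proof that we know; it is also the one invoked in the recent paper \cite{PYYZ}. Related equivalent forms of rescaled expansivity were given by Wen and Yu \cite{WY}; one of them, quoted in \cite{RWY}, asks for the conclusion only at time zero.

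The difficulty is to pass from one instant to all of them. In \cite[Lemmas 1--6]{RWY} this is done with the uniform flowbox theorem of \cite{WW}, a comparison of the speeds at nearby points, exponential bounds for the divergence of orbits, an estimate showing that the reparameterization is locally close to a translation, and an induction over time intervals.

In the present paper we show that all these steps can be avoided. Once the two points are known to lie on one orbit, the time lag between them is a continuous function on $\R$, given by an explicit formula. A lag of size exactly $\epsilon$ would put them too far apart. Therefore, a lag that is at most $\epsilon$ at one instant can never reach $\epsilon$. No estimate of the reparameterization is needed.

Both ingredients have antecedents. The inequality that excludes a lag of size $\epsilon$ (Lemma \ref{lemArc}) is, up to constants, the first part of \cite[Lemma 2.3]{WW}. There it is deduced from the flowbox theorem. We prove it directly by looking at the fastest point of an orbit arc; it is an estimate of the same kind as Yorke's lower bound for the periods of a Lipschitz field \cite{Y}. Trapping a continuous lag by means of a forbidden value is a familiar device for flows whose fixed points are isolated points of the space. It appears in the proof of \cite[Theorem 2.9]{Ar}, with a displacement bound that goes back to \cite[Lemma 2]{BW}. Our observation is that, combined in this way, these two facts give the whole theorem.

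In \S\ref{secMain} we prove the main result, Theorem \ref{thmMain}, without using any result from the papers above. The theorems of \cite{Ar} and \cite{RWY} are contained in Corollary \ref{corManifold}. In \S\ref{secExample} we show that the theorem fails if the velocity field is only continuous.

\section{Komuro and rescaled expansivity}
\label{secMain}

Let $\Lambda\subset\R^d$ be compact, with the Euclidean distance $\dist(p,q)=\|p-q\|$. Let $\phi\colon\R\times\Lambda\to\Lambda$ be a flow with velocity field $X\colon\Lambda\to\R^d$, that is, $\frac{d}{dt}\phi_t(p)=X(\phi_t(p))$. In this section we assume that $X$ is Lipschitz, and we fix $L,V>0$ such that
\[
 \|X(p)-X(q)\|\leq L\|p-q\|\quad\text{and}\quad\|X(p)\|\leq V
 \quad\text{for all }p,q\in\Lambda.
\]
By uniqueness of solutions, the zeros of $X$ are exactly the fixed points of $\phi$.

\subsection{The two definitions}
We state the definitions in the form used in \cite{Ar}. Write $\repo$ for the set of increasing homeomorphisms of $\R$ that fix $0$. For an interval $I$ put $\phi_I(p)=\{\phi_t(p):t\in I\}$. The interval with endpoints $a$ and $b$, in either order, is written $[a,b]$.

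\begin{df}[\cite{K}]
\label{dfKom}
The flow is $k^*$-\emph{expansive} if every $\epsilon>0$ admits a $\delta>0$ with the following property. Whenever $x,y\in\Lambda$ and $h\in\repo$ satisfy
\begin{equation}
\label{eqKom}
 \dist(\phi_t(x),\phi_{h(t)}(y))\leq\delta\quad\text{for all }t\in\R,
\end{equation}
there is $t_0\in\R$ such that $\phi_{h(t_0)}(y)\in\phi_{[-\epsilon,\epsilon]}(\phi_{t_0}(x))$.
\end{df}

\begin{df}[\cite{WW}]
\label{dfResc}
The flow is \emph{rescaling expansive} if every $\epsilon>0$ admits a $\delta>0$ with the following property. Whenever $x,y\in\Lambda$ and $h\in\repo$ satisfy
\begin{equation}
\label{eqResc}
 \dist(\phi_t(x),\phi_{h(t)}(y))\leq\delta\|X(\phi_t(x))\|\quad\text{for all }t\in\R,
\end{equation}
we have $\phi_{h(t)}(y)\in\phi_{[-\epsilon,\epsilon]}(\phi_t(x))$ for every $t\in\R$.
\end{df}

\subsection{Short orbit arcs}
The next lemma says that, for a uniform amount of time, each point moves away from its initial position at a rate comparable to its speed, however small that speed is.

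\begin{lem}
\label{lemArc}
If $p\in\Lambda$ and $|s|\leq\frac1{2L}$ then $\dist(p,\phi_s(p))\geq\frac12|s|\,\|X(p)\|$.
\end{lem}

\begin{proof}
Let $q$ be a point of the arc $\phi_{[0,s]}(p)$ at which $\|X\|$ is largest. The length of the arc is at most $|s|\,\|X(q)\|$, so each of its points $z$ satisfies
\[
 \|X(z)-X(q)\|\leq L|s|\,\|X(q)\|\leq\tfrac12\|X(q)\|.
\]
Hence
\[
 \|\phi_s(p)-p-sX(q)\|=\left\|\int_0^s\bigl(X(\phi_u(p))-X(q)\bigr)\,du\right\|
 \leq\tfrac12|s|\,\|X(q)\|,
\]
and the triangle inequality gives $\|\phi_s(p)-p\|\geq\frac12|s|\,\|X(q)\|\geq\frac12|s|\,\|X(p)\|$.
\end{proof}

\subsection{From one instant to every instant}

\begin{thm}
\label{thmMain}
If $\phi$ is $k^*$-expansive then it is rescaling expansive.
\end{thm}

\begin{proof}
It is enough to consider $0<\epsilon\leq\frac1{2L}$. Let $\delta_1$ be the constant that Definition \ref{dfKom} associates to $\epsilon$, and put
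\[
 \delta=\min\{\delta_1/V,\ \epsilon/3\}.
\]
Suppose that $x,y\in\Lambda$ and $h\in\repo$ satisfy \eqref{eqResc}. If $x$ is a fixed point then \eqref{eqResc} gives $\phi_{h(t)}(y)=x$ for all $t$, and we are done. So assume that $X$ does not vanish on the orbit of $x$.

As $\delta V\leq\delta_1$, condition \eqref{eqKom} holds with $\delta_1$. Thus there are $t_0\in\R$ and $s_0\in[-\epsilon,\epsilon]$ such that $\phi_{h(t_0)}(y)=\phi_{t_0+s_0}(x)$. Define the \emph{lag}
\[
 s(t)=s_0+\bigl(h(t)-h(t_0)\bigr)-(t-t_0).
\]
It is continuous, $s(t_0)=s_0$, and
\begin{equation}
\label{eqLag}
 \phi_{h(t)}(y)=\phi_{h(t)-h(t_0)}(\phi_{t_0+s_0}(x))=\phi_{s(t)}(\phi_t(x))
 \quad\text{for all }t\in\R.
\end{equation}
If $|s(t)|=\epsilon$ for some $t$ then, with $p=\phi_t(x)$, Lemma \ref{lemArc}, \eqref{eqLag} and \eqref{eqResc} give
\[
 \tfrac\epsilon2\|X(p)\|\leq\dist(p,\phi_{s(t)}(p))\leq\tfrac\epsilon3\|X(p)\|,
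\]
which is impossible because $X(p)\neq0$. So $|s|$ never takes the value $\epsilon$. Since $|s(t_0)|\leq\epsilon$, the intermediate value theorem yields $|s(t)|<\epsilon$ for all $t\in\R$. By \eqref{eqLag}, this means that $\phi_{h(t)}(y)\in\phi_{[-\epsilon,\epsilon]}(\phi_t(x))$ for all $t\in\R$.
\end{proof}

\begin{cor}
\label{corManifold}
Let $\phi$ be a flow with $C^1$ velocity field $X$ on a compact manifold $M$, and let $\Lambda\subset M$ be compact and invariant. If $\phi|_\Lambda$ is $k^*$-expansive then $\phi|_\Lambda$ is rescaling expansive.
\end{cor}

\begin{proof}
Suppose first, as in \cite{Ar}, that $M$ is a $C^2$ submanifold of $\R^d$ with the Euclidean distance and norm. Near each point, $X$ is the restriction of a $C^1$ map defined on an open subset of $\R^d$. Thus $X$ is locally Lipschitz, hence Lipschitz by compactness, and Theorem \ref{thmMain} applies.

If $M$ is a compact connected Riemannian manifold, as in \cite{RWY}, embed it in some $\R^d$. By compactness, the Riemannian distance and norm are within a constant factor of the Euclidean ones. This only changes $\delta$ by a constant factor in Definitions \ref{dfKom} and \ref{dfResc}, so we are in the first case.
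\end{proof}

\begin{rmk}
In the proof of Theorem \ref{thmMain}, $k^*$-expansivity was used only to obtain $t_0$ and $s_0$. Therefore, the same argument shows that Definition \ref{dfResc} does not change if its conclusion is required for some $t$ instead of for every $t$. This is the fact for which \cite[Lemmas 1--6]{RWY} are used.
\end{rmk}

\section{An example on the interval}
\label{secExample}

The Lipschitz condition in Theorem \ref{thmMain} cannot be replaced by continuity, even if the field is smooth away from one fixed point.

\begin{exa}
On $\Lambda=[0,1]$ consider the flow $\phi_t(x)=x^{e^{-t}}$. Its velocity field is the continuous function $X(x)=-x\log x$, with $X(0)=0$. The orbits are $\{0\}$, $\{1\}$ and $(0,1)$.

The flow is $k^*$-expansive. Given $\epsilon>0$, take $\delta\in(0,\frac12)$ such that
\[
 [\tfrac12-\delta,\tfrac12+\delta]\subset\phi_{[-\epsilon,\epsilon]}(\tfrac12),
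\]
and assume \eqref{eqKom}. If $x$ is a fixed point then the whole orbit of $y$ is within $\delta$ of $x$, so $y=x$. Otherwise, the instant $t_0$ with $\phi_{t_0}(x)=\frac12$ is as required in Definition \ref{dfKom}.

The flow is not rescaling expansive. Let $x=y=e^{-1}$, so that $X(\phi_t(x))=e^{-t}\phi_t(x)$. Given $\delta\in(0,1)$, define $h\in\repo$ by $h(t)=t$ for $t\geq\log\delta$ and $h(t)=2t-\log\delta$ for $t\leq\log\delta$. For $t\leq\log\delta$ we have $h(t)\leq t$ and
\[
 0\leq\phi_t(x)-\phi_{h(t)}(x)\leq\phi_t(x)=e^tX(\phi_t(x))\leq\delta X(\phi_t(x)).
\]
Thus \eqref{eqResc} holds. But $h(t)-t$ is unbounded and $t\mapsto\phi_t(x)$ is injective, so the conclusion of Definition \ref{dfResc} fails for every $\epsilon>0$.
\end{exa}

\end{document}
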